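\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pp}{\mathrm{pp}_{\Gamma(\kappa)}}
\newcommand{\PP}{\mathrm{PP}_{\Gamma(\kappa)}}
\newcommand{\Jbd}[1]{J^{\mathrm{bd}}_{#1}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Applications of pcf for saturated ideals to generic elementary embeddings.}
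\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa$ carry a $\kappa$--complete $\sigma$--saturated ideal for some
$\sigma<\kappa$. For instance, $\kappa$ may be a real-valued measurable
cardinal $\leq 2^{\aleph_0}$. We obtain two pcf theorems.

\emph{1. If $\fa$ is a set of fewer than $\kappa$ regular cardinals above
$\kappa$, then $|\pcf(\fa)|<\kappa$.}

\emph{2. If $\mu>\kappa$ has cofinality $\kappa$, then each regular $\lambda$
with $\mu<\lambda<\pp^+(\mu)$ is the true cofinality, modulo the bounded
ideal, of an increasing $\kappa$--sequence of regular cardinals with limit
$\mu$.}

Gitik and Shelah proved the second statement for weakly compact $\kappa$.
We use it to determine the cardinals moved by the generic ultrapower
embedding $j$ of the ideal. In particular, $|j(j(\tau))|=|j(\tau)|$ for all
$\tau$, and no moved ordinal other than $\kappa$ is sent to a cardinal.
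Also, $|j(\tau)|$ is independent of the ideal for $\tau\geq2^\kappa$. This
reduces a question of Gitik and Shelah to the single case $\tau=\kappa$.
\end{abstract}

\section{Introduction}

Which cardinals are moved by the generic ultrapower embedding of a saturated
ideal on $\kappa$?

For a measure on $\kappa$, Gitik and Shelah \cite[3.12]{GS} gave the answer in
terms of the pseudopower $\pp$. It rests on their Theorem 2.1: if $\kappa$ is
weakly compact, then the bounded ideal suffices for computing $\pp$. Their
Question 1 asks whether weak compactness is needed. Their Question 3 asks for
the consequences about embeddings when the measure is replaced by an
$\omega_1$--saturated ideal. They report a positive answer to the latter above
$2^\kappa$, under variants of Shelah's Weak Hypothesis.

The obstacle is that $\kappa$ need no longer be a strong limit. If
$\kappa\leq2^{\aleph_0}$, then the Revised GCH Theorem \cite{Sh460} is not
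available at $\kappa$, and the general bound $|\pcf(\fa)|\leq2^{|\fa|}$ gives
nothing below $\kappa$. We overcome this by a new bound on the size of pcf
(Theorem \ref{bound}):

\emph{Let $\kappa$ carry a $\kappa$--complete $\sigma$--saturated ideal,
$\sigma<\kappa$. Then $\delta=\kappa$, and unboundedly many regular
$\delta<\kappa$, satisfy
$$|\fa|<\delta<\min(\fa)\ \Longrightarrow\ |\pcf(\fa)|<\delta.$$}

It leads to the representation theorem (Theorem \ref{main}):

\emph{Let $\kappa$ be weakly compact or carry such an ideal, and let
$\mu>\kappa$ have cofinality $\kappa$. Then each regular $\lambda$ with
$\mu<\lambda<\pp^+(\mu)$ equals
$\tcf(\prod_{i<\kappa}\lambda_i,<_{\Jbd\kappa})$ for some increasing sequence
of regular cardinals with limit $\mu$.}

From this we deduce in ZFC that the description in \cite[3.12]{GS} holds for
the generic embedding $j$ at all cardinals above $\kappa$, with $|j(\kappa)|$
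in the place of $2^\kappa$ (Theorem \ref{moved}). This settles part 2 of
Question 3 and reduces parts 1 and 3 to $\tau=\kappa$ (Corollary
\ref{answers}). We do not settle that case, nor Question 1 for an arbitrary
regular $\kappa$.

The closest other results are the following. Shelah \cite[VIII, 1.6]{Shg}
obtains the bounded ideal for every uncountable cofinality, provided that the
pseudopowers of all large enough cardinals below $\mu$ stay below $\mu$.
Eisworth \cite{E1} weakens this proviso and obtains representations by more
general ideals. We assume nothing about the cardinals below $\mu$. Shelah
\cite[\S3]{Sh513} showed that infinite free subsets restrict pcf, and Claim
\ref{trace} below is an argument of this kind. Lemmas \ref{clopen},
\ref{smooth} and \ref{rgch} are versions of results of Shelah, which we prove
in the form needed.

\medskip
We fix notation. Ideals are proper, and $\kappa$--complete ideals on $\kappa$
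contain the singletons. A set $\fa$ of regular cardinals is \emph{progressive}
if $|\fa|<\min(\fa)$. We put $\max\pcf(\emptyset)=0$ and
$J_{<\lambda}[\fa]=\{\fb\subseteq\fa\mid\max\pcf(\fb)<\lambda\}$. A
\emph{generator} for $\theta\in\pcf(\fa)$ is a set $\fb\subseteq\fa$ with
$\max\pcf(\fb)=\theta\notin\pcf(\fa\setminus\fb)$.

For $\mu>\kappa=\cf(\mu)$, let $\PP(\mu)$ be the set of all
$\tcf(\prod\fa,<_I)$, where $\fa$ is a set of $\kappa$ regular cardinals
cofinal in $\mu$ and $I$ is a $\kappa$--complete ideal on $\fa$ containing the
bounded sets. Its supremum is $\pp(\mu)$, and $\pp^+(\mu)$ is the least regular
cardinal above $\mu$ outside it.

We use the following known facts, in which $\fa$ is progressive. They apply
also to sequences with repetitions whose length is below all their terms,
since the functions which agree on equal terms are cofinal in the product.

\begin{enumerate}
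\item[(F1)] \cite[\S\S3,4]{AM} The cofinality of $(\prod\fa,<)$ is
$\max\pcf(\fa)$. Modulo $J_{<\lambda}[\fa]$ the product is
$\lambda$--directed, and it has true cofinality $\lambda$ if
$\lambda=\max\pcf(\fa)$. Generators exist. However they are chosen, each
$\fc\subseteq\fa$ is covered by finitely many with indices in $\pcf(\fc)$.
If $\lambda=\tcf(\prod\fa,<_I)$, then $I$ includes $J_{<\lambda}[\fa]$ and
contains the complement of any generator for $\lambda$. If
$\fc\subseteq\pcf(\fa)$ is progressive, then $\pcf(\fc)\subseteq\pcf(\fa)$.

\item[(F2)] (Localization, \cite[\S6]{AM}) If $\fc\subseteq\pcf(\fa)$ is
progressive and $\lambda\in\pcf(\fc)$, then $\lambda\in\pcf(\fd)$ for some
$\fd\subseteq\fc$ with $|\fd|\leq|\fa|$.

\item[(F3)] (Exact upper bounds, \cite[\S2]{AM}) Let $I$ be an ideal on a set
of size at most $\kappa$. Let $\theta_i>\kappa$ and $\tau>\kappa^{+3}$ be
regular. If $(\prod_i\theta_i,<_I)$ is $\tau$--directed, then there are regular
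$\theta_i'\in(\kappa,\theta_i]$ with $\tcf(\prod_i\theta_i',<_I)=\tau$.

\item[(F4)] \cite[\S5]{AM} Let $\nu$ be regular uncountable,
$|\fa|<\nu<\min(\fa)$. Let $\seq{N_\zeta\mid\zeta\leq\nu}$ be a continuous
increasing chain of elementary submodels of a large $(H(\Theta),\in,<^*)$,
each of size $\nu$, with $\nu+1\subseteq N_0$ and $N_\zeta\in N_{\zeta+1}$.
If $\fa\in N_\nu$, then the function
$\seq{\sup(N_\nu\cap\theta)\mid\theta\in\fa}$ belongs to a set
$\mathcal G\in N_\nu$ with $\mathcal G\subseteq\prod\fa$ and
$|\mathcal G|\leq\max\pcf(\fa)$.

\item[(F5)] \cite[II, \S2]{Shg} $\PP(\mu)$ is an interval of regular cardinals
beginning with $\mu^+$. If $\mu<\mu'\leq\pp(\mu)$ and $\cf(\mu')=\kappa$, then
$\pp(\mu')\leq\pp(\mu)$.

\item[(F6)] (\cite[II, 5.4]{Shg}, see also \cite{E3}) Let $\kappa$ be regular
uncountable. For a cardinal $\tau\geq\kappa$ put
$$p(\tau)=\sup(\{\tau\}\cup\{\pp(\mu)\mid\kappa<\mu\leq\tau,\
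\cf(\mu)=\kappa\}).$$
There is $\mathcal P\subseteq[\tau]^{\leq\kappa}$ of size at most $p(\tau)$
such that each member of $[\tau]^{\leq\kappa}$ is covered by fewer than
$\kappa$ members of $\mathcal P$.
\end{enumerate}

\section{PCF results.}

Throughout, $\kappa$ is regular and uncountable. A \emph{small set} is a set
of fewer than $\kappa$ regular cardinals, all above $\kappa$. Consider two
properties of $\kappa$.

\begin{enumerate}
\item[(P)] For each $\nu<\kappa$,\quad
$\sup\{|\pcf(\fa)|\mid\fa\text{ is small},\ |\fa|\leq\nu\}<\kappa$.
\item[(W)] There is an infinite $\sigma<\kappa$ as follows. Given $\kappa$
functions on $\kappa$, each with fewer than $\kappa$ values, there is a
$\kappa$--complete ideal on $\kappa$ for which each of them has fewer than
$\sigma$ values with positive preimage.
\end{enumerate}

\begin{theorem}\label{main}
Assume (P) and (W). Both hold if $\kappa$ is weakly compact, or if $\kappa$
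carries a $\kappa$--complete $\sigma$--saturated ideal for some
$\sigma<\kappa$. Let $\mu>\kappa$ have cofinality $\kappa$ and let $\lambda$
be regular, $\mu<\lambda<\pp^+(\mu)$. Then there are regular cardinals
$\lambda_i$ $(i<\kappa)$, increasing with limit $\mu$, such that
$$\lambda=\tcf\Big(\prod_{i<\kappa}\lambda_i,<_{\Jbd\kappa}\Big)
\quad\text{and}\quad
\max\pcf(\{\lambda_k\mid k<i\})<\lambda_i\ \text{ for all }i<\kappa.$$
\end{theorem}

Call a regular $\delta$ \emph{pcf--bounding} if $|\pcf(\fa)|<\delta$ whenever
$|\fa|<\delta<\min(\fa)$.

\begin{theorem}\label{bound}
Suppose that $\kappa$ carries a $\kappa$--complete $\sigma$--saturated ideal,
$\sigma<\kappa$. Then $\kappa$ is pcf--bounding and is a limit of
pcf--bounding cardinals. In particular, (P) holds.
\end{theorem}

We prove Theorem \ref{bound} first. A subset $\fc$ of a progressive set $X$ is
\emph{clopen in $X$} if $\pcf(\fc)\cap\pcf(X\setminus\fc)=\emptyset$. The
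clopen sets form a Boolean algebra. If $\fc$ is clopen in $X$ and
$Y\subseteq X$, then $\fc\cap Y$ is clopen in $Y$.

\begin{lemma}\label{clopen}
Let $X$ be progressive and an initial segment of $\pcf(X)$. Then each
$\theta\in X$ has a clopen generator $\fc_\theta\subseteq X$. If $X=\pcf(X)$,
then $X$ has at most $|X|+\aleph_0$ clopen subsets.
\end{lemma}

\begin{proof}
Use induction on $\theta$. Take any generator $\fb$ for $\theta$ and put
$\fd=\pcf(\fb)\cap\pcf(X\setminus\fb)$. Then $\fd\subseteq X\cap\theta$, and
$\pcf(\fd)=\fd$ by (F1). So $\fd$ is covered by a finite union $\fc$ of sets
$\fc_\eta$, $\eta<\theta$. The set $\fc_\theta=\fb\cup\fc$ is a generator for
$\theta$. Suppose that $\eta\in\pcf(\fc_\theta)\cap\pcf(X\setminus\fc_\theta)$.
As $\fc$ is clopen, $\eta\notin\pcf(\fc)$. Hence $\eta\in\pcf(\fb)$, and so
$\eta\in\fd\subseteq\fc$, a contradiction. Thus $\fc_\theta$ is clopen.

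Let $X=\pcf(X)$. If $\fc\neq\emptyset$ is clopen and $\theta=\max\pcf(\fc)$,
then $\fc\mathbin\triangle\fc_\theta$ is a clopen member of $J_{<\theta}[X]$.
By induction, the sets $\fc_\theta$ generate the algebra of clopen sets.
\end{proof}

Let $\cI$ be a $\kappa$--complete $\sigma$--saturated ideal on $\kappa$,
$\sigma<\kappa$. Then $\kappa$ is weakly inaccessible, so we always take
$\sigma$ regular and uncountable. Completeness and saturation give:

\begin{enumerate}
\item[(S)] A function on $\kappa$ with fewer than $\kappa$ values takes fewer
than $\sigma$ values outside some null set.
\end{enumerate}

Define the Fubini powers of $\cI$ as usual: $A\subseteq\kappa^{n+1}$ is null
iff $A_\alpha=\{s\mid\seq\alpha\cat s\in A\}$ is null for almost all $\alpha$.
In $\kappa^0$ only the empty set is null. These ideals are $\kappa$--complete.
They are also $\sigma$--saturated, by induction on $n$. Indeed, let
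$A^\zeta\subseteq\kappa^{n+1}$ $(\zeta<\sigma)$ be disjoint. For each
$\alpha$, the $\zeta$ with $A^\zeta_\alpha$ positive are bounded in $\sigma$.
By (S) one bound works for almost all $\alpha$, so some $A^\zeta$ is null.

Say that a sequence $r$ of length at most $n$ \emph{avoids} a null set
$E\subseteq\kappa^n$ if $\{t\mid r\cat t\in E\}$ is null. The empty sequence
avoids $E$, and a sequence of length $n$ avoids $E$ iff it is not in $E$. If
$r$ avoids $E$ and $|r|+m\leq n$, then $r\cat t$ avoids $E$ for almost all
$t\in\kappa^m$.

\begin{lemma}\label{inner}
Let $\cI$ be as above, and let $N$ be an inner model of ZFC containing all
subsets of $\kappa$. Then $\kappa$ is pcf--bounding in $N$.
\end{lemma}

\begin{proof}
All pcf notions in this proof are computed in $N$. Suppose that
$|\fa|<\kappa<\min(\fa)$ and $|\pcf(\fa)|\geq\kappa$. Let $X$ consist of the
first $\kappa$ members of $\pcf(\fa)$, and let $\mu=\sup(X)$. Then $X$ is
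progressive, $\mu$ is singular and $\pcf(X)\cap\mu=X$. All subsets of $X$ are
in $N$. We transfer $\cI$ and its powers to $X$.

Let $\cK$ be the family of clopen members of $J=J_{<\mu}[X]$. By Lemma
\ref{clopen}, each member of $J$ is contained in a member of $\cK$. For a
function $K:X^k\to\cK$ define its \emph{trace}
$$\tr(K)=\{\rho\in X\mid\{s\in X^k\mid\rho\in K(s)\}\text{ is positive}\}.$$

\begin{claim}\label{trace}
There are $k\geq1$ and $K:X^k\to\cK$ with $\tr(K)$ positive.
\end{claim}

\noindent\emph{Proof.}
As $\mu$ is singular, $\prod X$ is $\mu^+$--directed modulo $J$. So it contains
a $<_J$--increasing sequence $\seq{f_\xi\mid\xi\leq\mu}$. For
$\xi<\zeta\leq\mu$ choose $c(\xi,\zeta)\in\cK$ outside which $f_\xi<f_\zeta$.
For $\xi\geq\zeta$ put $c(\xi,\zeta)=\emptyset$. Define
$F:X^{<\omega}\to\mu+1$ and $K_k:X^k\to\cK$ by
$$F(\emptyset)=\mu,\qquad
F(\theta_0,\dots,\theta_k)=f_{F(\theta_1,\dots,\theta_k)}(\theta_0),$$
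$$K_k(\theta_1,\dots,\theta_k)=
c\big(F(\theta_1,\dots,\theta_k),F(\theta_1,\dots,\theta_{k-1})\big).$$

Suppose that all $\tr(K_k)$ are null. Then each
$E_k=\{\seq\theta\cat s\in X^{k+1}\mid\theta\in K_k(s)\}$ is null. Choose
$\theta_0,\theta_1,\dots$ in turn so that each block
$\seq{\theta_m,\dots,\theta_l}$ avoids each $E_k$ with $k\geq l-m$. Every step
excludes only countably many null sets. We obtain
$$\theta_m\notin K_{l-m}(\theta_{m+1},\dots,\theta_l)
\quad\text{for all }m<l.$$
Fix $l$. We show
$F(\theta_m,\dots,\theta_l)<F(\theta_m,\dots,\theta_{l-1})$ by downward
induction on $m\leq l$. For $m=l$ it says that $f_\mu(\theta_l)<\mu$. If it
holds for $m+1$, call its two sides $\xi<\zeta$. Then
$\theta_m\notin c(\xi,\zeta)$, so $f_\xi(\theta_m)<f_\zeta(\theta_m)$, which is
the inequality for $m$. Taking $m=0$, we see that the ordinals
$F(\theta_0,\dots,\theta_l)$ strictly decrease with $l$. This is impossible.
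\hfill$\square$ (Claim)

\begin{claim}\label{pieces}
For any $K:X^k\to\cK$, the trace $\tr(K)$ is covered by fewer than $\sigma$
sets $u\subseteq X$ such that each member of $[u]^{<\kappa}$ is contained in a
member of $\cK$.
\end{claim}

\noindent\emph{Proof.}
For $\fc,\fd\in\cK$ put
$$\fc*\fd=\begin{cases}
\fc\setminus\fd&\text{if }\max\pcf(\fc)\in\pcf(\fd),\\
\fc\cap\fd&\text{otherwise.}\end{cases}$$
Then $\fc*\fd\in\cK$. Since $\fd$ is clopen,
$\max\pcf(\fc*\fd)<\max\pcf(\fc)$ whenever $\fc\neq\emptyset$. Define
$L_n:X^{k2^n}\to\cK$ by $L_0=K$ and $L_{n+1}(s\cat t)=L_n(s)*L_n(t)$. For
$\rho\in X$ let
$$A^n_\rho=\{s\mid\rho\in L_n(s)\},\qquad
S^n_\rho=\{s\in A^n_\rho\mid s\cat t\notin A^{n+1}_\rho
\text{ for almost all }t\}.$$

First, if $\rho\in\tr(K)$, then some $S^n_\rho$ is positive. Otherwise we build
$s_0\subseteq s_1\subseteq\cdots$ such that $s_n\in A^n_\rho$ and $s_n$ avoids
$S^m_\rho$ for all $m\geq n$. We can start because $A^0_\rho$ is positive. We
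can continue because $s_n\notin S^n_\rho$, so that $s_n\cat t\in A^{n+1}_\rho$
for a positive set of $t$. The sets $L_n(s_n)$ all contain $\rho$. So the
cardinals $\max\pcf(L_n(s_n))$ strictly decrease, which is impossible.

Next, let $s\in S^n_\rho$ and $\theta=\max\pcf(L_n(s))$. We have
$\rho\in L_n(s)$, while $\rho\notin L_n(s)*L_n(t)$ for almost all $t$. By the
definition of $*$, this means that
$$A^n_\rho=\{t\mid\theta\in\pcf(L_n(t))\}\quad\text{modulo a null set.}$$
The right side depends on $s$ but not on $\rho$. Hence, if $S^n_\rho$ meets
$S^n_{\rho'}$, then $A^n_\rho$ and $A^n_{\rho'}$ agree modulo a null set.

For each $n$, partition $\{\rho\mid S^n_\rho\text{ is positive}\}$ according to
the class of $A^n_\rho$ modulo null sets. Points from different pieces have
disjoint positive sets $S^n_\rho$, so there are fewer than $\sigma$ pieces.
If $u$ is a piece and $z\in[u]^{<\kappa}$, then $\bigcap_{\rho\in z}A^n_\rho$
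is positive by $\kappa$--completeness. Any $s$ in it satisfies
$z\subseteq L_n(s)$. The pieces for all $n$ together cover $\tr(K)$.
\hfill$\square$ (Claim)

\medskip
By the two claims there is $u\subseteq X$ of size $\kappa$ with
$[u]^{<\kappa}\subseteq J$. It is unbounded in $\mu$, so $\max\pcf(u)>\mu$.
But $u\in N$ and $u\subseteq\pcf(\fa)$. By (F2) in $N$, some $z\subseteq u$ of
size at most $|\fa|$ has $\max\pcf(z)>\mu$. This contradicts $z\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Lemma \ref{inner} with $N=V$ shows that $\kappa$ is pcf--bounding.

Let $G$ be generic for $\mathcal P(\kappa)/\cI$. The generic ultrapower
$j:V\to M$ is well founded, has critical point $\kappa$, and $M$ is closed under
$\kappa$--sequences in $V[G]$ (Solovay \cite{So}; see \cite[\S2]{Fo}).

In $V[G]$ the ideal $\cI$ generates a $\kappa$--complete $\sigma$--saturated
ideal (Prikry \cite{Pr}). We recall why. Completeness follows from the
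$\sigma$--c.c. Suppose that $\dot A^\zeta\subseteq\kappa$ $(\zeta<\sigma)$ are
forced to be disjoint. For each $\alpha$, the $\zeta$ for which some condition
forces $\alpha\in\dot A^\zeta$ are bounded in $\sigma$. By (S), some
$\dot A^\zeta$ is forced to be null.

Now Lemma \ref{inner}, applied in $V[G]$ with $N=M$, shows that $\kappa$ is
pcf--bounding in $M$. So for each $\nu<\kappa$ the model $M$ has a
pcf--bounding cardinal in $(\nu,j(\kappa))$. By elementarity, $V$ has one in
$(\nu,\kappa)$.
\end{proof}

Theorem \ref{main} needs two more lemmas. The first replaces transitive
generators when $\pcf(X)$ may fail to be progressive; compare
\cite[VIII, \S1]{Shg}, \cite[6.7]{Sh430} and \cite[\S2]{E1}. Its proof follows
\cite[\S5]{AM}.

\begin{lemma}\label{smooth}
Let $X$ be a set of regular cardinals and let $\nu$ be regular uncountable,
$|X|<\nu<\min(X)$. There are generators $\fb_\theta\subseteq X$ $(\theta\in X)$
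such that
$$\max\pcf\Big(\bigcup_{\theta\in B}\fb_\theta\Big)=\max\pcf(B)
\quad\text{for every }B\subseteq X.$$
\end{lemma}

\begin{proof}
For $\theta\in X$ fix a generator $B_\theta$ and a scale
$\seq{f^\theta_\alpha\mid\alpha<\theta}$ in $\prod B_\theta$ modulo
$J_{<\theta}[B_\theta]$. Since $\nu<\min(X)$, we may arrange that whenever
$\cf(\alpha)=\nu$, the function $f^\theta_\alpha$ is everywhere above
$f^\theta_\beta$ for a club of $\beta<\alpha$. Take a chain as in (F4) with all
this data in $N_0$, and put $\chi_\zeta(\rho)=\sup(N_\zeta\cap\rho)$ for
$\rho\in X$. Write $g^\theta_\zeta$ for $f^\theta_{\chi_\zeta(\theta)}$.

As $|X|<\nu$, there are $\zeta<\xi<\nu$ such that for all $\theta\in X$ and
$\rho\in B_\theta$,
$$g^\theta_\nu(\rho)<\chi_\nu(\rho)\ \Rightarrow\
g^\theta_\nu(\rho)<\chi_\zeta(\rho),
\qquad\text{and}\qquad g^\theta_\xi(\rho)\leq g^\theta_\nu(\rho).$$
Let $\fb_\theta=\{\rho\in B_\theta\mid\chi_\zeta(\rho)<g^\theta_\xi(\rho)\}$.
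Since $\chi_\zeta\in N_\xi$, we have
$B_\theta\setminus\fb_\theta\in J_{<\theta}[X]$, so $\fb_\theta$ is a
generator. Moreover $g^\theta_\nu\geq\chi_\nu$ on $\fb_\theta$, and
$\seq{\fb_\theta\mid\theta\in X}\in N_\nu$.

If there is a counterexample $B$, there is one in $N_\nu$. Put
$B'=\bigcup_{\theta\in B}\fb_\theta\supseteq B$, and let $\mathcal G\in N_\nu$
be given by (F4) for $B$. For $g\in\mathcal G$ define $F_g\in\prod B'$ by
$$F_g(\rho)=\sup\{f^\theta_{g(\theta)}(\rho)\mid\theta\in B,\
\rho\in\fb_\theta\}.$$
As $|\mathcal G|<\max\pcf(B')$, some $h\in N_\nu\cap\prod B'$ is below no
$F_g$. But $h<\chi_\nu\restriction B'\leq F_g$ for
$g=\chi_\nu\restriction B$, a contradiction.
\end{proof}

The second lemma is Shelah's derivation of the Revised GCH from a bound on pcf
\cite[2.6]{Sh460}; see also \cite{E2,Ma}.

\begin{lemma}\label{rgch}
Assume (P). For each cardinal $\mu\geq\kappa$ there is an infinite
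$\nu(\mu)<\kappa$ such that each small $\fa\subseteq\mu$ is the union of
$\nu(\mu)$ members of $J_{<\mu}[\fa]$.
\end{lemma}

\begin{proof}
Use induction on $\mu$. The case $\mu=\kappa$ is empty, and a successor step
adds at most one point. Let $\mu>\kappa$ be a limit cardinal. We may assume
that some small $Y\subseteq\mu$ is not a countable union of members of
$J_{<\mu}[Y]$. Let $I$ be the $\aleph_1$--complete ideal generated by
$J_{<\mu}[Y]$. Then $(\prod Y,<_I)$ is $\mu$--directed.

Call a cardinal-valued $h:Y\to\mu$ \emph{large} if each regular
$\tau\in(\kappa^{+3},\mu)$ equals $\tcf(\prod_{i\in Y}\theta_{\tau,i},<_I)$ for
some regular $\theta_{\tau,i}>\kappa$ with
$\seq{\theta_{\tau,i}\mid i\in Y}<_Ih$. Observe:
\begin{enumerate}
\item[$(*)$] If $g:Y\to\mu$ has regular values above $\kappa$ and
$(\prod_i g(i),<_I)$ is $\mu$--directed, then $g$ is large.
\end{enumerate}
Indeed, (F3) gives $\theta_{\tau,i}\leq g(i)$, and $\mu$--directedness rules out
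equality on a positive set. So the identity is large. Let $h$ be a
$<_I$--minimal large function. After changes on null sets, $h(i)>\kappa^+$ and
$\theta_{\tau,i}<h(i)$ for all $\tau$ and $i$. Put
$\nu=|Y|+\sup_i\nu(h(i))<\kappa$.

Let $\fa\subseteq\mu$ be small. Discarding at most three points, assume that
$\min(\fa)>\kappa^{+3}$. Put $\fc_i=\{\theta_{\tau,i}\mid\tau\in\fa\}$ and
$X=\pcf(\bigcup_i\fc_i)$. By (P) the set $X$ is small, so $\pcf(X)=X$. Take
generators $\fb_\theta$ for $X$ from Lemma \ref{smooth}. By induction and (F1)
there is $\fd_i\subseteq X\cap h(i)$ of size at most $\nu$ with
$\fc_i\subseteq\bigcup_{\theta\in\fd_i}\fb_\theta$. Let $\fd=\bigcup_i\fd_i$.
For $\eta\in\pcf(\fd)\cap\mu$ choose a generator $B_\eta\subseteq\fd$ and put
$$Z_\eta=\pcf\Big(\bigcup_{\theta\in B_\eta}\fb_\theta\Big).$$
Then $\max\pcf(Z_\eta)=\eta$.

These sets cover $\fa$. Given $\tau\in\fa$, pick $g(i)\in\fd_i$ with
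$\theta_{\tau,i}\in\fb_{g(i)}$. As $g<h$, the function $g$ is not large. By
$(*)$ and (F1) there is an ultrafilter $D$ on $Y$, disjoint from $I$, with
$\eta=\cf(\prod_i g(i),<_D)<\mu$. For $D$--most $i$ we have $g(i)\in B_\eta$.
Hence $\tau=\cf(\prod_i\theta_{\tau,i},<_D)\in Z_\eta$.

Finally $|\fd|\leq\nu$, and $\nu$ does not depend on $\fa$. So (P) gives a bound
below $\kappa$ on the number of the $Z_\eta$ which does not depend on $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A weakly compact $\kappa$ satisfies (P) by inaccessibility. It satisfies (W)
because any $\kappa$ subsets of $\kappa$ are measured by a nonprincipal
$\kappa$--complete filter. A $\sigma$--saturated ideal gives (P) by Theorem
\ref{bound}, and it witnesses (W).

Now assume (P) and (W). By (F5), $\lambda=\tcf(\prod\fa,<_I)$ for some $\fa$
and $I$ as in the definition of $\PP(\mu)$. Removing a null set, we get
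$\min(\fa)>\kappa^+$ and $\max\pcf(\fa)=\lambda$. Write $\fa$ as an increasing
union of small sets $\fa_i$ $(i<\kappa)$. By (P) each $X_i=\pcf(\fa_i)$ is
small, so $\pcf(X_i)=X_i$.

As in \cite{GS}, we cover each $\fa_i$ by few sets and make the covers cohere.
Using clopen sets keeps the number of their restrictions below $\kappa$.

\begin{claim}\label{branch}
There is $u\subseteq\fa$ with $u\notin I$ and $\max\pcf(u\cap\fa_i)<\mu$ for
all $i<\kappa$.
\end{claim}

\noindent\emph{Proof.}
Let $\nu=\nu(\mu)$. By Lemmas \ref{rgch} and \ref{clopen}, $\fa_i$ is covered by
sets $\fc_{i,\epsilon}\in J_{<\mu}[X_i]$ $(\epsilon<\nu)$ which are clopen in
$X_i$. For $\xi<\kappa$ and $\epsilon<\nu$ consider the function
$i\mapsto\fc_{i,\epsilon}\cap X_\xi$ on $[\xi,\kappa)$. Its values are clopen in
$X_\xi$, so by Lemma \ref{clopen} there are fewer than $\kappa$ of them. Apply
(W) to all these functions. Let $T^\epsilon_\xi$ be the set of values with
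positive preimage, so that $|T^\epsilon_\xi|<\sigma$.

For $\xi<\xi'$, intersection with $X_\xi$ maps $T^\epsilon_{\xi'}$ onto
$T^\epsilon_\xi$, by $\kappa$--completeness. For fixed $\epsilon$ these maps are
injective from some $\xi$ on. Otherwise choose $\sigma$ successive intervals
$[\xi_\alpha,\xi_\alpha']$ over which injectivity fails, and a level
$\xi^*<\kappa$ above them all. For each $\alpha$, two members of
$T^\epsilon_{\xi^*}$ agree on $X_{\xi_\alpha}$ but not on $X_{\xi'_\alpha}$.
This gives $\sigma$ distinct pairs from a set of size less than $\sigma$.

So for each $\epsilon$ there are fewer than $\sigma$ coherent sequences
$\seq{t_\xi\mid\xi<\kappa}\in\prod_\xi T^\epsilon_\xi$, and every member of
every $T^\epsilon_\xi$ occurs in one of them. Let $\rho\in\fa_\xi$. By
$\kappa$--completeness, $\{i\mid\rho\in\fc_{i,\epsilon}\}$ is positive for some
$\epsilon$, and then $\rho$ lies in a member of $T^\epsilon_\xi$. Hence the
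unions of the coherent sequences cover $\fa$. There are fewer than $\kappa$ of
them, so $u=\fa\cap\bigcup_\xi t_\xi\notin I$ for one such sequence. Finally
$u\cap\fa_\xi\subseteq t_\xi\in J_{<\mu}[X_\xi]$.
\hfill$\square$ (Claim)

\medskip
The rest is Shelah's argument from \cite[VIII, \S1]{Shg}. Apply Lemma
\ref{smooth} to $X=\bigcup_iX_i$, which has size $\kappa$. Cover $u\cap\fa_i$ by
generators $\fb_{\theta_{i,l}}$ $(l<n_i<\omega)$ with
$\theta_{i,l}\in\pcf(u\cap\fa_i)$. Let $n_i=n$ on an unbounded
$v_0\subseteq\kappa$. For $l<n$ and $w\subseteq v_0$ put
$$B(l,w)=\fa\cap\bigcup_{i\in w}\fb_{\theta_{i,l}}.$$
There are $l<n$ and an unbounded $v\subseteq v_0$ such that $B(l,w)\notin I$ for
all unbounded $w\subseteq v$. Otherwise we could choose unbounded
$v_0\supseteq\dots\supseteq v_n$ with $B(l,v_{l+1})\in I$ for all $l<n$, and then
$u\subseteq\bigcup_{l<n}B(l,v_n)\in I$.

Write $\theta_i=\theta_{i,l}$, and let $w\subseteq v$ be unbounded. Since
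$\fb_\theta\subseteq\theta+1$ and $I$ contains the bounded sets,
$\{\theta_i\mid i\in w\}$ is unbounded in $\mu$. Since
$J_{<\lambda}[\fa]\subseteq I$, Lemma \ref{smooth} gives
$\max\pcf(\{\theta_i\mid i\in w\})\geq\lambda$. Equality holds, because
$\pcf(X)\subseteq\pcf(\fa)$. Also
$\{\theta_k\mid k\in v\cap i\}\subseteq\pcf(u\cap\fa_i)$, so this set has its
$\max\pcf$ below $\mu$ for each $i<\kappa$.

We can therefore choose a subsequence $\seq{\lambda_i\mid i<\kappa}$ of
$\seq{\theta_i\mid i\in v}$ with
$\lambda_i>\max\pcf(\{\lambda_k\mid k<i\})$. It increases to $\mu$. Its range
$\fc$ has $\max\pcf(\fc)=\lambda$, and all members of $J_{<\lambda}[\fc]$ are
bounded. By (F1), $\lambda=\tcf(\prod_{i<\kappa}\lambda_i,<_{\Jbd\kappa})$.
\end{proof}

\section{Applications.}

Fix a $\kappa$--complete $\sigma$--saturated ideal $\cI$ on $\kappa$, with
$\sigma<\kappa$ regular uncountable. Let $G$ be generic for
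$\mathcal P(\kappa)/\cI$ and let $j:V\to M$ be the generic ultrapower. Recall
that $M$ is closed under $\kappa$--sequences in $V[G]$. Cardinals and
cofinalities $\geq\sigma$ are the same in $V$ and $V[G]$. The functions $\pp$
and $p$ are computed in $V$.

For a cardinal $\tau\geq\kappa$, let $\tau^*$ be the least
$\mu\in(\kappa,\tau]$ of cofinality $\kappa$ with $\pp(\mu)\geq\tau$, if there
is one. By (F5), $p(\tau)=\pp(\tau^*)$ if $\tau^*$ exists, and $p(\tau)=\tau$
otherwise. In both cases $p(p(\tau))=p(\tau)$.

\begin{lemma}\label{lower}
Let $\mu>\kappa$ have cofinality $\kappa$ and let $\lambda\in\PP(\mu)$. Then
$\lambda<j(\mu)$. Moreover, for each $\chi<\mu$ the following holds in $M$: some
$\kappa$--sequence of regular cardinals in $(\chi,\mu)$ has a
$\lambda$--directed product modulo $\Jbd\kappa$.
\end{lemma}

\begin{proof}
Take $\seq{\lambda_i\mid i<\kappa}$ from Theorem \ref{main}, with
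$\lambda_0>\max\{\chi,\kappa\}$. A scale in its product represents an
increasing $\lambda$--sequence of ordinals below
$[\seq{\lambda_i\mid i<\kappa}]_G<j(\mu)$. By the $\sigma$--c.c.\ it remains a
scale in $V[G]$, so the product is $\lambda$--directed there. The models $M$ and
$V[G]$ have the same product, so it is $\lambda$--directed in $M$ too.
\end{proof}

\begin{lemma}\label{closed}
$p(|j(\kappa)|)=|j(\kappa)|$.
\end{lemma}

\begin{proof}
We first note a standard consequence of saturation (compare \cite[\S541]{Fr}).
Let $\delta\in(\sigma,\kappa)$ be regular and $\gamma<\kappa$. Then there is no
$<_{\Jbd\delta}$--increasing sequence $\seq{f_\alpha\mid\alpha<\kappa}$ in
${}^\delta\gamma$. Indeed, by (S) there is a conull $A$ such that
$|\{f_\alpha(i)\mid\alpha\in A\}|<\sigma$ for each $i<\delta$. But any $\sigma$
of the functions have pairwise distinct values at all large enough $i$.

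Now let $\kappa<\mu\leq|j(\kappa)|$, $\cf(\mu)=\kappa$ and
$\lambda\in\PP(\mu)$. The closure of $M$ gives $\cf(j(\kappa))>\kappa$, so
$\mu<j(\kappa)$. By Lemma \ref{lower}, $M$ has a $<_{\Jbd\kappa}$--increasing
$\lambda$--sequence in ${}^\kappa\mu$. The previous paragraph, transferred to
$M$ by elementarity, gives $\lambda<j(\kappa)$.
\end{proof}

\begin{theorem}\label{size}
For each cardinal $\tau\geq\kappa$,
$$|j(\tau)|=\max\{|j(\kappa)|,p(\tau)\}=|j(j(\tau))|.$$
\end{theorem}

\begin{proof}
Lemma \ref{lower} gives $|j(\tau)|\geq\max\{|j(\kappa)|,p(\tau)\}$. For the
converse take $\mathcal P$ from (F6). Each $f:\kappa\to\tau$ in $V$ maps a
member of $G$ into a single member of $\mathcal P$. So
$j(\tau)=\bigcup_{x\in\mathcal P}j(x)$, and each $j(x)$ has size at most
$|j(\kappa)|$.

Put $\rho=|j(\tau)|$. By Lemma \ref{closed} and $p(p(\tau))=p(\tau)$, we have
$p(\rho)=\rho$. The first equality, applied to $\rho$, gives
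$|j(j(\tau))|=|j(\rho)|=\rho$.
\end{proof}

\begin{lemma}\label{strict}
If $\mu>\kappa$ has cofinality $\kappa$, then $\pp(\mu)<j(\mu)$.
\end{lemma}

\begin{proof}
Otherwise $j(\mu)=\pp(\mu)$ by Lemma \ref{lower}, so $j(\mu)$ is a cardinal.
Then $j(\chi)<\mu$ for all $\chi<\mu$. For if $j(\chi)\geq\mu$, then Theorem
\ref{size} gives $|j(\chi)|=|j(j(\chi))|\geq j(\mu)>j(\chi)$.

Let $\Psi(\kappa,\delta,\chi,\mu)$ say: each regular $\tau\in(\chi,\mu)$ equals
$\tcf(\prod_{i<\delta}\theta_i,<_{\Jbd\delta})$ for some regular
$\theta_i\in(\kappa,\chi)$. We claim that
$$M\models\Psi(j(\kappa),\kappa,\mu,j(\mu)).$$
Let $\tau\in(\mu,j(\mu))$ be regular in $M$. Pick $\lambda\in\PP(\mu)$ above
$\tau$, and apply Lemma \ref{lower} with $\chi=j(\kappa)$. Since
$j(\kappa^{+3})<\mu<\tau$, we may use (F3) in $M$, with $j(\kappa)$ for
$\kappa$. It gives the required sequence.

In $V[G]$ the cardinal $\kappa$ still carries a $\sigma$--saturated ideal, so
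(P) holds there. Let $\nu<\kappa$ be $\nu(\mu)$ of Lemma \ref{rgch}, computed in
$V[G]$. By elementarity, $V$ satisfies $\Psi(\kappa,\delta,\chi,\mu)$ for some
regular $\delta\in(\nu,\kappa)$ and some $\chi<\mu$. Applying $j$, we get
$$M\models\Psi(j(\kappa),\delta,j(\chi),j(\mu)).$$
Take $\tau=(\mu^+)^V$. It is regular in $M$, and $j(\chi)<\tau<j(\mu)$ by (F5)
and Lemma \ref{lower}. We obtain $M$--regular $\theta_i\in(j(\kappa),j(\chi))$,
$i<\delta$, whose product has a scale of length $\mu^+$ modulo $\Jbd\delta$.

Work in $V[G]$. By the closure of $M$ this is still a scale, and
$\kappa<\cf(\theta_i)<\mu$. The small set $\{\cf(\theta_i)\mid i<\delta\}$ is
the union of $\nu$ sets with $\max\pcf$ below $\mu$. As $\nu<\delta$, one of
them contains $\cf(\theta_i)$ for unboundedly many $i$. A uniform ultrafilter
on these $i$ gives $\prod_i\theta_i$ cofinality below $\mu$. The scale gives it
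cofinality $\mu^+$, a contradiction.
\end{proof}

\begin{theorem}\label{moved}
Let $\tau>\kappa$ be a cardinal.
\begin{enumerate}
\item If $\tau\leq|j(\kappa)|$, then $|j(\kappa)|<j(\tau)<|j(\kappa)|^+$.
\item If $\tau>|j(\kappa)|$ and $\tau^*$ exists, then
$\tau\leq\pp(\tau^*)<j(\tau)<\pp(\tau^*)^+$.
\item In all other cases $j(\tau)=\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case 1, Lemma \ref{closed} and Theorem \ref{size} give
$|j(\tau)|=|j(\kappa)|$, and $j(\tau)>j(\kappa)$. In case 2, Theorem \ref{size}
gives $|j(\tau)|=\pp(\tau^*)$, and $j(\tau)\geq j(\tau^*)>\pp(\tau^*)$ by Lemma
\ref{strict}.

In case 3, let $\chi\in[\kappa,\tau)$ be a cardinal. Then $p(\chi)$ is $\chi$ or
$\pp(\chi^*)$, so it is below $\tau$. By Theorem \ref{size}, $j$ maps $\tau$
into $\tau$. Also $\cf(\tau)\neq\kappa$, as $\tau^*$ does not exist. So $j$ is
continuous at $\tau$, and $j(\tau)=\tau$.
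\end{proof}

For $\sigma=\omega_1$, the items below correspond to the three parts of
\cite[Question 3]{GS}.

\begin{corollary}\label{answers}
Let $\tau$ be an ordinal.
\begin{enumerate}
\item If $\tau\neq\kappa$ and $j(\tau)>\tau$, then $j(\tau)$ is not a cardinal.
\item $|j(j(\tau))|=|j(\tau)|$.
\item Let $j_1$ be a generic embedding of another such ideal on $\kappa$. Then
$|j(\tau)|=|j_1(\tau)|$ if $\tau\geq2^\kappa$. The equality holds for all $\tau$
once it holds for $\tau=\kappa$, and this is so if $2^{<\kappa}=\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Ordinals below $\kappa$ are fixed, non-cardinals are sent to non-cardinals, and
$|j(\tau)|=|j(|\tau|)|$. So items 1 and 2 follow from Theorems \ref{moved} and
\ref{size}. Item 3 follows from Theorem \ref{size}, since $p$ does not depend on
the ideal and $|j(\kappa)|\leq2^\kappa$. If $2^{<\kappa}=\kappa$, code the
bounded subsets of $\kappa$ by ordinals below $\kappa$. The functions
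$\alpha\mapsto A\cap\alpha$, for $A\subseteq\kappa$, then show that
$|j(\kappa)|=2^\kappa$, and likewise for $j_1$.
\end{proof}

\section{Concluding remarks and open problems.}

\textbf{Question 1.} \emph{Does the bounded ideal represent every member of
$\PP(\mu)$, for every regular $\kappa$ and every $\mu>2^\kappa$ of cofinality
$\kappa$?}

This is the full form of \cite[Question 1]{GS}. A counterexample
$\lambda=\tcf(\prod\fa,<_I)=\max\pcf(\fa)$ must have $|\pcf(\fa)|>|\fa|$.
Otherwise list the generators for the cardinals below $\lambda$ as
$\seq{B_i\mid i<\kappa}$, and choose $\lambda_i\in\fa$ increasing to $\mu$ with
$\lambda_i\notin\bigcup_{k\leq i}B_k$.

Without (W) our argument still yields a normal ideal. This covers all strongly
inaccessible $\kappa$. The covering step is the one in \cite[\S3]{E1}.

\begin{proposition}
Let $\kappa$ be weakly inaccessible and satisfy (P), and let
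$\lambda\in\PP(\mu)$. Then $\lambda=\tcf(\prod_{i<\kappa}\lambda_i,<_J)$ for a
normal ideal $J$ on $\kappa$ and regular $\lambda_i<\mu$ with $J$--limit $\mu$.
\end{proposition}

\begin{proof}
Take $\fa$, $I$, $\fa_i$, $X$ and $\fb_\theta$ as in the proof of Theorem
\ref{main}. By Lemma \ref{rgch} there are $\theta_{i,\epsilon}\in X\cap\mu$,
for $\epsilon<\nu=\nu(\mu)$, with
$\fa_i\subseteq\bigcup_\epsilon\fb_{\theta_{i,\epsilon}}$. Let $J_\epsilon$ be
the normal closure of the family of all $v\subseteq\kappa$ with
$\fa\cap\bigcup_{i\in v}\fb_{\theta_{i,\epsilon}}\in I$. This family contains
each $v$ for which $\{\theta_{i,\epsilon}\mid i\in v\}$ is bounded in $\mu$ or
has $\max\pcf$ below $\lambda$. So it suffices that some $J_\epsilon$ be proper.

If none is, there are members $v_{\epsilon,\xi}$ $(\xi<\kappa)$ of these
families such that a club of $i$ satisfy
$i\in\bigcup_{\xi<i}v_{\epsilon,\xi}$ for all $\epsilon$. By Fodor's lemma on
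the points of cofinality $\nu^+$, there is $\xi^*<\kappa$ such that unboundedly
many $i$ satisfy $i\in\bigcup_{\xi<\xi^*}v_{\epsilon,\xi}$ for all $\epsilon$.
Then $\fa$ is covered by fewer than $\kappa$ members of $I$, a contradiction.
\end{proof}

\noindent
\textbf{Question 2.} \emph{For an $\omega_1$--saturated ideal on $\kappa$, can
$j(\kappa)$ be a cardinal? Can $|j(\kappa)|$ depend on the ideal?}

The first half is \cite[Question 4]{GS}. By Corollary \ref{answers}, the two
halves are all that remains of \cite[Question 3]{GS}.

\end{document}
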